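\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\mst}{\mathrm{MST}}
\newcommand{\dm}{\mathsf{Dm}}
\newcommand{\ssa}{\mathsf{SSA}}
\newcommand{\sso}{\mathsf{SSO}}
\newcommand{\me}{\mathcal{E}}

\title{A Short Proof of the Unified Framework for Light Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Solomon showed that a routine for building \emph{sparse} spanners on edges of nearly equal weight can be turned, as a black box, into a construction of \emph{light} spanners. Their theorem has one part that optimizes the running time and another that optimizes the dependence on $\eps$. Its proof rests on three clustering procedures of five or six steps each.

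We prove both parts in a few pages, using a single algorithm. At each scale, one number bounds the weight that must be added to the spanner, and the best of three elementary merging operations lowers a potential in proportion to that number. The resulting bounds are stronger in two ways, where $\chi$ denotes the sparsity of the routine.
\begin{itemize}
\item The lightness of the fast construction drops from $O((\chi\eps^{-3}+\eps^{-4})\log\frac1\eps)$ to $O(\chi\eps^{-2}\log\frac1\eps)$, and its running time improves as well.
\item The fine-grained bounds, $O((\chi\eps^{-1}+\eps^{-2})\log\frac1\eps)$ in general and $O(\chi\eps^{-1}\log\frac1\eps)$ for stretch at least $2$, are attained with near-linear rather than polynomial overhead.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected graph with $n$ vertices, $m$ edges and positive edge weights. A subgraph $H$ is a \emph{$t$-spanner for a set of edges} if $d_H(u,v)\le t\cdot w(uv)$ for each edge $uv$ in the set. If the set is $E$, then $H$ preserves all distances within the \emph{stretch} factor $t$, and is called a \emph{$t$-spanner} of $G$~\cite{PS89}. Two measures of its size are common: the \emph{sparsity}, which is its number of edges per vertex, and the \emph{lightness} $w(H)/w(\mst(G))$.

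Lightness is the harder one to control. Treating each weight scale separately costs a multiple of $w(\mst(G))$ per scale, so the task is to avoid paying for the number of scales. Chechik and Wulff-Nilsen~\cite{CW16} did this for general graphs with a hierarchy of clusters that carry credit. Borradaile, Le and Wulff-Nilsen extended the method to minor-free graphs~\cite{BLW17} and doubling metrics~\cite{BLW19}. Le and Solomon~\cite{LS23} then turned it into one theorem that applies to every graph class.

\paragraph{Existing proofs.} The proof in~\cite{LS23} uses one clustering procedure for fast constructions, a second for stretch at least $2$, and a third for stretch $1+\eps$. Each has five or six steps and a degenerate case, and the last two import clustering lemmas from~\cite{LS19}. Bodwin~\cite{Bod25} found a different proof of the lightness bound for general graphs, by counting paths in the greedy spanner. It even avoids a $\log\frac1\eps$ factor, but it gives neither the black-box transformation nor a fast algorithm. For other classes, recent papers still invoke the clustering analysis as a black box~\cite{BHT25,BCF26}. We know of no short proof of the general theorem.

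\begin{question}\label{q:short}
Does the transformation from sparse to light spanners have a short proof?
\end{question}

The two parts of the theorem come from different algorithms, and combining them is left open in~\cite{LS23}.

\begin{question}\label{q:both}
Can one transformation be fast and also attain the fine-grained lightness bounds?
\end{question}

\subsection{The Framework: From Sparse to Light Spanners}

We recall the setting of~\cite{LS23}. Fix $t\ge1$, constants $\beta,\gamma\ge 1$, and a small $\eps>0$. We write $\dm(\cdot)$ for the diameter of a weighted graph.

\begin{definition}[Cluster Graph]
Let $H\subseteq G$ be a $t(1+\gamma\eps)$-spanner for the edges of weight less than $L$. An \emph{$(L,\eps,\beta,\Upsilon)$-cluster graph} with respect to $H$ is a simple graph whose nodes are disjoint sets $C\subseteq V$ with $\dm(H[C])\le\beta\eps L$. Each of its edges is an edge of $G$, of weight in $[L,\Upsilon L)$, that runs between the two sets it joins.
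\end{definition}

The framework assumes one of two routines. Each receives a cluster graph with $n'$ nodes and $m'$ edges, and returns a set $F\subseteq E$ such that
\[
d_{H\cup F}(u,v)\le t\,(1+s(\beta)\eps)\,w(uv)\qquad\text{for every edge $uv$ of the cluster graph.}
\]
Here $s(\beta)\ge0$ depends on $\beta$ alone. The routine must work for any constant $\gamma$ once $\eps$ is small enough.
\begin{itemize}
\item A \emph{sparse spanner algorithm} ($\ssa$) takes $\Upsilon=1+\eps$ and returns at most $\chi n'$ edges of the cluster graph. It runs in time $O((m'+n')\tau(m',n'))$ for a non-decreasing function $\tau$.
\item A \emph{sparse spanner oracle} ($\sso$) takes $\Upsilon=2$ and returns, in polynomial time, any edges of $G$ with $w(F)\le\chi n'L$.
\end{itemize}
In both cases $\chi\ge 1/2$. To see this, let $H$ have no edges and let the cluster graph be a single lightest edge of $G$. Below, $\alpha$ is the inverse-Ackermann function.

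\begin{theorem}[{Le and Solomon~\cite[Theorem 1.10]{LS23}}]\label{thm:LS}
Let $\eps$ be sufficiently small.
\begin{enumerate}
\item[(1)] Given an $\ssa$ for $G$, one can construct a spanner with stretch $t(1+(s(O(1))+O(1))\eps)$ and lightness $O((\chi\eps^{-3}+\eps^{-4})\log\frac1\eps)$ in time $O(m\eps^{-1}(\alpha(m,n)+\tau(m,n)+\eps^{-1})\log\frac1\eps)$.
\item[(2)] Given an $\sso$ for $G$, one can construct a spanner with stretch $t(1+(2s(O(1))+O(1))\eps)$ in polynomial time. Its lightness is $O((\chi\eps^{-1}+\eps^{-2})\log\frac1\eps)$ if $t=1+\eps$, and $O(\chi\eps^{-1}\log\frac1\eps)$ if $t\ge2$.
\end{enumerate}
\end{theorem}

\subsection{Our Contribution}

We answer both questions by proving the following theorem, which contains Theorem~\ref{thm:LS}.

\begin{theorem}\label{thm:main}
Let $t,\beta\ge1$ and $\eps\le 1/20$. Given an $\ssa$ or an $\sso$ for $G$, one can construct a spanner with stretch $t(1+(s(\beta)+20)\eps)$ in time $O(m(\eps^{-1}+\alpha(m,n)\log\frac1\eps))$ plus the time spent in calls to the routine. The cluster graphs in these calls have $O(m)$ nodes and edges in total.
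\begin{enumerate}
\item[(1)] With an $\ssa$, the lightness is $O(\chi\eps^{-2}\log\frac1\eps)$, and the calls take $O(m\,\tau(m,n))$ time.
\item[(2)] With an $\sso$, the lightness is $O((\chi\eps^{-1}+\eps^{-2})\log\frac1\eps)$. If $t\ge2$, it is $O(\chi\eps^{-1}\log\frac1\eps)$.
\end{enumerate}
\end{theorem}

The proof uses no lemma from the spanner literature. Its only outside ingredients are the running times of a minimum spanning tree algorithm and of union-find.

\subsection{Our Proof: Technical and Conceptual Highlights}

As in earlier work, we process the edges by scale and maintain a tree of clusters. The clusters carry weights that bound the cost of crossing them, and their total weight is a potential that starts at $O(w(\mst))$. Three ideas account for the simplification.

First, \emph{most clusters need not be merged with care}. A generic bottom-up pass brings any tree to the next scale and barely raises the potential. So an operation that is meant to lower the potential may ignore most of the tree. We describe three such operations and perform only the best one, so they never interact.

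Second, \emph{a weight bounds only the distances between the points where tree edges leave the cluster}. Pendant subtrees can then be absorbed for free. Each path in the long-path decomposition of the tree has a branching at its top and a leaf at its bottom. Absorbing the bottoms therefore pays for all nodes near a leaf or a branching, and around the other nodes we can argue as on a path.

Third, \emph{one number links cost and gain}. The score of an edge measures how much shorter it is than the tree path between its ends, and this induces scores on nodes. The weight added at a scale is bounded in terms of the total score $S$, and the potential drops in proportion to $S$.

\paragraph{What is inherited.} The reduction to $O(\log\frac1\eps)$ classes of well-separated scales, the subdivision of the MST, and the hierarchy of clusters with credit come from~\cite{CDNS92,CW16,BLW17}. The use of overestimated diameters as a potential is from~\cite{LS23}. Our tripods and large cells (Section~\ref{sec:gain}) are variants of Steps 4 and 1 of the clustering in~\cite{LS23}, which builds on~\cite{BLW17}. That the edges along a path can be charged to the drop in potential was shown in~\cite{LS19}; we get this by grouping edges by score. The long-path decomposition is standard; see~\cite{BF04}.

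\section{Preliminaries}\label{sec:prelim}

\emph{Vertices} belong to $G$ or its subdivision, while \emph{nodes} are clusters of vertices. For a set $X$ of nodes, $H[X]$ is the subgraph of $H$ induced by their union. In a tree $T$, the path between $x$ and $y$ is $T[x,y]$, and its number of edges is the number of \emph{hops} between them.

In a rooted tree, the \emph{height} of a node is the largest number of hops to a descendant. Join each non-leaf to one child of maximum height. This partitions the nodes into downward paths, called \emph{long paths}. The heights along a long path, read from the bottom, are $0,1,2,\ldots$

A minimum spanning tree can be computed in $O(m\alpha(m,n))$ time~\cite{Cha00}. The same bound holds for $O(m)$ union-find operations on $n$ elements~\cite{Tar75}. As in~\cite{LS23}, we assume that the edges can be distributed among $O(\log m)$ weight scales in $O(m)$ time. A floor operation and a table suffice for this. With comparisons alone, this step takes $O(m\log\log m)$ time, which does not affect the $O(n\log n)$ bounds in geometric applications.

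\section{Applications of the Framework}

Every routine designed in~\cite{LS23} can be plugged into Theorem~\ref{thm:main}. We recall two of them, to show what the stronger bounds give. Nothing later depends on this section.

\begin{corollary}\label{cor:apps}
For $\eps\in(0,1/2)$, the following can be constructed in $O(m(\eps^{-1}+\alpha(m,n)\log\frac1\eps))$ time.
\begin{enumerate}
\item[(1)] For a $K_r$-minor-free graph, a $(1+\eps)$-spanner with lightness $O((r\sqrt{\log r}\,\eps^{-1}+\eps^{-2})\log\frac1\eps)$.
\item[(2)] For any graph and any integer $q\ge2$, a $(2q-1)(1+\eps)$-spanner with lightness $O(n^{1/q}\eps^{-2}\log\frac1\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\beta=1$, and divide $\eps$ by a constant at the end.

(1) A cluster graph is a simple minor of $G$, so it has $O(r\sqrt{\log r})$ edges per node~\cite{Kos84,Tho84}. Returning all of its edges is an $\sso$ with $t=1$, $s=0$ and $\chi=O(r\sqrt{\log r})$.

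(2) An unweighted graph with $n'$ nodes has a $(2q-1)$-spanner with $O(n'^{1+1/q})$ edges, computable in linear time~\cite{HZ96}. Apply this to the cluster graph. Each edge is replaced by a path of length at most $(2q-1)(1+\eps)L+2q\eps L\le(2q-1)(1+3\eps)L$. This is an $\ssa$ with $t=2q-1$, $s=3$, $\chi=O(n^{1/q})$ and $\tau=O(1)$.
\end{proof}

The lightness in Item (1) is optimal up to logarithmic factors~\cite{LS23}, where it is attained in polynomial time.

\section{The Framework: Technical Setup}\label{sec:setup}

Throughout, $s=s(\beta)$, $\gamma=s+20$ and $k=\lceil 5/\eps\rceil\ge100$.

\subsection{Scales}

Choose the unit of length so that $w(\mst)=m$. Initially $H$ consists of the MST and all edges of weight less than $k$, so $w(H)\le(k+1)m$. Edges heavier than $m$ already have stretch $1$ in the MST. The \emph{scales} are the numbers $\delta=1,2,4,\ldots$ with $k\delta\le m$. Let $E_\delta$ be the set of non-MST edges with weight in $[k\delta,2k\delta)$. It remains to span the sets $E_\delta$.

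Subdivide each MST edge $e$ into $\lceil w(e)\rceil$ equal pieces, called \emph{links}. Links have length at most $1$. There are fewer than $m+n-1\le 2m$ of them, so the subdivided tree has at most $2m$ vertices. We regard $H$ as subdivided, except when calling the routine and in the output.

\subsection{Skeletons and the Potential}

\begin{definition}[Skeleton]
A \emph{skeleton} consists of a partition of the vertices of $H$ into clusters, a tree $T$ on the clusters, and a weight $\phi(x)\ge1$ for each node $x$. Each edge of $T$ is a link between the two clusters it joins, and the endpoints of these links are called \emph{ports}. We require:
\begin{quote}
\textbf{(P)} Any two ports in a cluster $x$ are at distance at most $\phi(x)-1$ in $H[x]$.
\end{quote}
We write $\phi(X)$ for the total weight of a set $X$ of nodes. The \emph{potential} is $\phi(T)$. The skeleton has \emph{width at most $W$} if $\phi(x)\le W$ and $\dm(H[x])\le W$ for all $x$. It is \emph{$\delta$-regular} if $\delta\le\phi(x)\le3\delta$ and $\dm(H[x])\le5\delta$ for all $x$.
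\end{definition}

All of these properties survive when edges are added to $H$.

\begin{observation}\label{obs:path}
Let $P$ be a path of $T$ in a skeleton of width at most $W$. In $H[P]$, any two ports are at distance at most $\phi(P)-1$, and any two vertices are at distance at most $\phi(P)+2W$.
\end{observation}

\begin{proof}
Follow $P$. Going from port to port in a cluster $x$ costs at most $\phi(x)-1$. Each link costs at most $1$, and there is one link fewer than there are clusters. Two arbitrary vertices either share a cluster, or each is within $W$ of the port through which we leave or enter its cluster.
\end{proof}

To \emph{merge} some disjoint sets of nodes, we replace each set $X$ by one cluster with a new weight, contract the sets in $T$, and keep a spanning tree of the result. The \emph{gain} of $X$ is $\phi(X)$ minus its new weight. Merging creates no new ports. Any new weight of at least $\dm(H[X])+1$ preserves (P).

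\begin{lemma}[Coarsening]\label{lm:coarsen}
A skeleton of width at most $\delta$ can be made $\delta$-regular in time linear in $|T|$, while its potential grows by at most $\delta$.
\end{lemma}

\begin{proof}
Root $T$ and scan it bottom-up. If some downward path of remaining nodes from the current node has weight at least $\delta$, remove that node and its remaining descendants as a \emph{piece}. Any nodes left at the end form the root piece.

Within a piece, every downward path that avoids the top node weighs less than $\delta$. Any path in the piece consists of its highest node and at most two such paths, so it weighs at most $3\delta$. Merge each piece, and give it the weight of its heaviest path, or $\delta$ if that is larger. By Observation~\ref{obs:path}, (P) holds and the diameter is at most $3\delta+2\delta$. Only the root piece can have negative gain, and its gain is at least $-\delta$.
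\end{proof}

\subsection{Scores and the Two Key Lemmas}\label{sec:scores}

Fix a scale $\delta$, let $L=k\delta$, and fix a $\delta$-regular skeleton with $N$ nodes. By Observation~\ref{obs:path},
\begin{equation}\label{eq:path}
\dm(H[P])\le\phi(P)+10\delta\qquad\text{for every path $P$ of $T$.}
\end{equation}
For each pair of distinct clusters joined by an edge of $E_\delta$, put one lightest such edge in a set $\me$. The \emph{score} of an edge $e\in\me$ between nodes $x$ and $y$ is
\[
\sigma(e)=\min\Big\{k,\ \Big\lfloor\frac{\phi(T[x,y])-w(e)}{\delta}\Big\rfloor\Big\}.
\]
The edge is \emph{active} if $\sigma(e)\ge80$.

Root $T$ and take its long paths. A node is \emph{inner} if its long path has at least $16k$ nodes above it and at least $16k$ nodes below it. Otherwise it is \emph{outer}.

\begin{observation}\label{obs:inner}
Two inner nodes that are at most $16k$ hops apart lie on the same long path.
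\end{observation}

\begin{proof}
Their lowest common ancestor is at most $16k$ hops above each of them, so it lies on the long path of each.
\end{proof}

An outer node $x$ has score $\sigma(x)=k$. For an inner node $x$, let $\sigma(x)$ be the largest score of an active edge at $x$, or $0$ if there is none. The \emph{total score} is
\[
S=\sum_{x\in T}\sigma(x).
\]

Once the clusters containing the ends of each edge are known, all of this takes $O(k(N+|E_\delta|))$ time. We find $\me$ by radix sort. For each edge, we climb from its end nodes for at most $8k$ steps in total, always moving the deeper one. This either finds the tree path or shows that it has more than $8k$ nodes, in which case the score is $k$.

The theorem follows from the next two lemmas, which are proved in Sections~\ref{sec:cost} and~\ref{sec:gain}. Both constructions take $O(k(N+|E_\delta|))$ time, not counting calls to the routine.

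\begin{lemma}[Cost]\label{lm:cost}
Suppose that $H$ is a $t(1+\gamma\eps)$-spanner for the edges of weight less than $L$. We can make it one for $E_\delta$ too, by adding edges of total weight
\[
\begin{cases}
O(\chi k\cdot\delta S)&\text{with an $\ssa$,}\\
O((\chi+k)\cdot\delta S)&\text{with an $\sso$,}\\
O(\chi\cdot\delta S)&\text{with an $\sso$, if $t\ge2$.}
\end{cases}
\]
Each edge of $E_\delta$ is passed to at most one call, and no call has an isolated node.
\end{lemma}

\begin{lemma}[Gain]\label{lm:gain}
If $N\ge2$, we can obtain a skeleton of width at most $128k\delta$ whose potential is smaller by some $D\ge\delta S/(388k)$. To do so we add to $H$ edges of total weight at most $4kD$.
\end{lemma}

\section{The Construction: Proof of Theorem~\ref{thm:main}}

Let $p=\lceil\log_2(128k)\rceil$. We keep $p$ skeletons over the same graph $H$, and scale $2^j$ uses skeleton number $j\bmod p$. Each starts as the subdivided MST with singleton clusters of weight $1$. It thus has width $1$ and potential at most $2m$.

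We process the scales in increasing order. At scale $\delta$, we make its skeleton $\delta$-regular by Lemma~\ref{lm:coarsen}. If one node remains, then the ends of each edge of $E_\delta$ are within distance $5\delta<L$, and we move on. Otherwise we apply Lemma~\ref{lm:cost} and then Lemma~\ref{lm:gain}. In either case the skeleton ends with width at most $128k\delta\le2^p\delta$, as Lemma~\ref{lm:coarsen} requires at its next use.

\paragraph{Stretch.} By induction on the scale and Lemma~\ref{lm:cost}, the final $H$ is a $t(1+\gamma\eps)$-spanner of $G$.

\paragraph{Lightness.} A potential grows only during coarsening, by at most $\sum\delta\le2m/k\le m$ over all scales. So each potential stays in $[0,3m]$, and the drops $D$ of all $p$ skeletons sum to at most $3pm$.

Since $\delta S\le388kD$ and $\chi\ge1/2$, the weight added at one scale is $O(\chi k^2D)$, $O((\chi k+k^2)D)$ or $O(\chi kD)$ in the three cases of Lemma~\ref{lm:cost}. Sum over the scales, add the initial weight $(k+1)m$, and divide by $w(\mst)=m$. As $k=O(1/\eps)$ and $p=O(\log\frac1\eps)$, we get the three lightness bounds.

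\paragraph{Running time.} The regular skeleton at scale $\delta$ has at most $3m/\delta$ nodes, which sums to at most $6m$ over all scales. Creating a skeleton and coarsening it for the first time takes $O(m)$ time. The three lemmas therefore take $O(pm+km)=O(m/\eps)$ time in all.

To locate the ends of edges, each skeleton keeps a union-find structure on the $n$ original vertices. Each node stores one of its original vertices, if it has any, and each set points to its node. This costs $O(m\alpha(m,n))$ per skeleton, a bound that also covers computing the MST.

Finally, the calls involve at most $m$ edges in total, and a call with $m'$ edges has at most $\min\{n,2m'\}$ nodes. With an $\ssa$ they take $O(m\,\tau(m,n))$ time. \qed

\section{Spanning One Scale: Proof of Lemma~\ref{lm:cost}}\label{sec:cost}

Call an edge $uv\in\me$ \emph{handled} if $d_H(u,v)\le t(1+s\eps)w(uv)+90\delta$. Suppose that an edge $uv\in E_\delta$ lies within one cluster, or that the edge of $\me$ between its two clusters is handled. Clusters have diameter at most $5\delta$, and $100\delta\le20\eps L$, so
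\begin{equation}\label{eq:handled}
d_H(u,v)\le t(1+s\eps)w(uv)+100\delta\le t(1+\gamma\eps)w(uv).
\end{equation}
It thus suffices to handle $\me$. Inactive edges are already handled, by~\eqref{eq:path}. An active edge is an \emph{oracle edge} if its score is $k$ or both of its end nodes are outer. The other active edges are \emph{local}.

\paragraph{Step 1: Local edges.} The tree path of a local edge $e$ weighs less than $w(e)+k\delta\le2w(e)$. If $t\ge2$, then $e$ is already handled by~\eqref{eq:path}, and we add nothing.

Suppose that $t<2$. Direct each local edge toward an inner end node. Add an edge $e$ directed from $y$ to $x$ to $H$, unless another local edge \emph{of the same score} is directed from $y$ to a node of $T[y,x]$.

If $e$ is not added, let $e'$ be such an edge whose head $x'$ is closest to $y$. Then $e'$ is added. The two scores are equal and less than $k$, so
\[
\phi(T[y,x])-w(e)<\phi(T[y,x'])-w(e')+\delta .
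\]
As $\phi(T[x',x])=\phi(T[y,x])-\phi(T[y,x'])+\phi(x')$, this gives $w(e')+\phi(T[x',x])<w(e)+4\delta$. We can join the ends of $e$ by crossing the cluster $y$, taking $e'$, and following $T[x',x]$. By~\eqref{eq:path}, this route has length at most $5\delta+w(e')+\phi(T[x',x])+10\delta<w(e)+19\delta$. So $e$ is handled.

We now count the edges added at a tail $y$. The tree path of a local edge weighs less than $3k\delta$, so it has fewer than $3k$ nodes. The heads are therefore inner nodes within $6k$ hops of each other. By Observation~\ref{obs:inner} they lie on one long path. Among any three nodes of a path in $T$, one lies on the way from $y$ to another. Hence at most two edges of each score are added. These scores lie between $80$ and $\sigma(y)$, so at most $2\sigma(y)$ edges are added at $y$. The total weight added is at most $2S\cdot2k\delta=4k\cdot\delta S$.

To implement the rule, for each $y$ in turn we label the heads with their scores and walk along the tree paths. This takes $O(k)$ time per edge.

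\paragraph{Step 2: Oracle edges.} Both end nodes of an oracle edge have score $k$, so these edges touch at most $S/k$ nodes. Drop the subdivision vertices from these clusters. A shortest path between original vertices traverses whole edges, so each resulting set induces a subgraph of diameter at most $5\delta\le\eps L$ in the unsubdivided $H$. The oracle edges and their end nodes therefore form an $(L,\eps,\beta,2)$-cluster graph. One call to the $\sso$ handles them all, and adds weight at most $\chi(S/k)L=\chi\cdot\delta S$.

With an $\ssa$, cover $[L,2L)$ by at most $k$ ranges $[L',(1+\eps)L')$, where $L'=(1+\eps)^iL$. In increasing order of $L'$, call the $\ssa$ on the oracle edges with weight in that range, if any, and their end nodes. At the time of a call, all edges of $\me$ lighter than $L'$ are handled. By~\eqref{eq:handled}, $H$ is then a $t(1+\gamma\eps)$-spanner for all edges of $G$ lighter than $L'$, so the call is valid. Each call adds at most $\chi S/k$ edges of weight less than $2L$. The total is at most $2\chi k\cdot\delta S$.

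Adding the weights of the two steps, and using $\chi\ge1/2$, proves the lemma. \qed

\section{Lowering the Potential: Proof of Lemma~\ref{lm:gain}}\label{sec:gain}

For each inner node $x$ with $\sigma(x)>0$, fix an active edge $e_x$ at $x$ of score $\sigma(x)$. Put $x$ in a set $A$ if the end nodes of $e_x$ are fewer than $8k$ hops apart, and in a set $B$ otherwise. Let $U$ be the set of outer nodes. Then
\begin{equation}\label{eq:split}
S\le k|U|+\sum_{x\in A}\sigma(x)+k|B|.
\end{equation}
We give one way of merging for each term. Each yields width at most $128k\delta$, and adds edges of total weight at most $4k$ times its gain. Only the one with the largest gain is carried out.

\paragraph{Option 1: Trimming, with gain at least $\delta|U|/4$.} Call a node \emph{low} if its height is less than $16k$. A long path with $\ell$ nodes has $\min\{\ell,16k\}$ low nodes and at most $\min\{\ell,32k\}$ outer nodes. So there are at least $|U|/2$ low nodes. If the root is low then so are all $N\ge2$ nodes. Hence at least $|U|/4$ low nodes differ from the root.

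Merge each of these into its nearest ancestor $z$ that is the root or is not low, and let the new cluster keep the weight $\phi(z)$. Descendants of low nodes are low, so all ports of the new cluster lie in $z$, and (P) is preserved. Each absorbed node gains at least $\delta$, and no edge is added. A path in a merged set has at most $32k+1$ nodes. By~\eqref{eq:path}, the new diameters are at most $3\delta(32k+1)+10\delta\le128k\delta$.

\paragraph{Option 2: Cycles, with gain at least $\delta\sum_{x\in A}\sigma(x)/(128k)$.} For $x\in A$, let $P_x=(x_1,\ldots,x_r)$ be the tree path between the end nodes of $e_x$, and suppose that $e_x$ is added to $H$. Two vertices in $x_a$ and $x_b$, with $a\le b$, are joined by a route along each side of the resulting cycle. By~\eqref{eq:path}, these routes have lengths at most
\[
\phi(T[x_a,x_b])+10\delta\qquad\text{and}\qquad\phi(T[x_1,x_a])+w(e_x)+\phi(T[x_b,x_r])+20\delta .
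\]
The two bounds sum to at most $\phi(P_x)+w(e_x)+36\delta$. So we may merge $P_x$ with weight $\frac12(\phi(P_x)+w(e_x))+19\delta$. Since $\sigma(x)\ge80$, the gain is at least
\[
\tfrac12\sigma(x)\delta-19\delta\ \ge\ \tfrac14\sigma(x)\delta .
\]
In particular, $w(e_x)$ is at most $k$ times the gain, and the new weight is at most $\phi(P_x)\le24k\delta$.

Scan $A$ in non-increasing order of score. Select $x$, and merge $P_x$, if $P_x$ is disjoint from the paths selected earlier. Every $x'\in A$ can be charged to a selected $x$ such that $\sigma(x)\ge\sigma(x')$ and $P_x$ meets $P_{x'}$. Then $x'$ is fewer than $16k$ hops from $x$, so by Observation~\ref{obs:inner} it lies on the long path of $x$. Thus at most $32k$ nodes are charged to each selected node, which gives the stated gain.

\paragraph{Option 3: Tripods, with gain at least $\delta|B|/256$.} Let $x\in B$, and let $y$ be the other end node of $e_x$. The \emph{tripod} $Y_x$ consists of $x$ and three \emph{legs} of $4k$ nodes each:
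\begin{itemize}
\item the nodes directly above $x$ on its long path;
\item the nodes directly below $x$ on its long path;
\item the nodes of any subtree of $T$ that has $4k$ nodes and contains $y$.
\end{itemize}
The legs exist and are disjoint, because $x$ is inner and $y$ is at least $8k$ hops from $x$.

Suppose that $e_x$ is added to $H$. Any two vertices of $Y_x$ are then joined by a route that misses a whole leg and consists of at most two disjoint tree paths and possibly $e_x$. A leg weighs at least $4k\delta$, so by~\eqref{eq:path},
\[
\dm(H[Y_x])\le\phi(Y_x)-4k\delta+2k\delta+20\delta\le\phi(Y_x)-k\delta-1 .
\]
We may therefore merge $Y_x$ with weight $\phi(Y_x)-k\delta\le36k\delta$, for a gain of $k\delta$.

Select a maximal family of disjoint tripods. One of them may block many others, so we let it pay for its surroundings. Let $K$ be the graph formed by $T$ and the edges $e_x$ for $x\in B$, where tree edges have length $1$ and each $e_x$ has length $k$. All of $Y_x$ is within $K$-distance $5k$ of $x$. By maximality, every $x\in B$ is within $K$-distance $5k$ of a selected tripod.

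Grow a shortest-path forest in $K$ from all nodes of the selected tripods, out to distance $5k$. The \emph{cell} of a selected tripod is the set of nodes in the trees rooted in that tripod. The cells are disjoint and cover $B$. We treat each cell $Z$ as follows.
\begin{itemize}
\item If $|Z|<256k$, merge only its tripod $Y_x$. The gain is $k\delta\ge\delta|Z|/256$, and the added edge $e_x$ weighs at most twice the gain.
\item If $|Z|\ge256k$, add to $H$ the edge of its tripod and the edges $e_x$ used by the forest in $Z$. These are at most $|Z|$ edges. Any two nodes of $Z$ are now joined inside $Z$ by a walk of $K$-length at most $20k$. Taking an edge of this walk and crossing the next cluster costs at most $1+5\delta$ for a tree edge, and at most $2k\delta+5\delta$ otherwise. This is at most $6\delta$ per unit of $K$-length, so $\dm(H[Z])\le120k\delta+5\delta$. Merge $Z$ with weight $128k\delta$. The gain is at least $\delta|Z|-128k\delta\ge\delta|Z|/2$. The added weight, at most $2k\delta|Z|$, is at most $4k$ times the gain.
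\end{itemize}
Summing over the cells gives the stated gain.

\paragraph{Conclusion.} Let $D$ be the largest of the three gains. By~\eqref{eq:split},
\[
\delta S\le(4k+128k+256k)D=388kD .
\]
Each path $P_x$ and each tripod is found, and tested against those selected earlier, in $O(k)$ time. The set $A$ is ordered by bucket sort. The forest is found by breadth-first search, after replacing each $e_x$ by a path of $k$ edges. All three options are thus evaluated in $O(kN)$ time. \qed

\end{document}
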